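\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[totalheight=22cm,totalwidth=16.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Lf}{\mathcal{L}_4}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large The Exact $v^4$ Potential between D8-Branes\\
in a Supersymmetric Model of Space-Time Foam, and its Sign}\\[6mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\bf Abstract}
\end{center}

\noindent
We study sixteen D8-branes moving between two orientifold planes, the setting of a supersymmetric model of space-time foam. Using heterotic/Type-I duality and the one-loop exactness of the heterotic $F^4$ coupling, we obtain their interaction at fourth order in the velocities in closed form, for arbitrary positions, velocity ratios and string coupling. We show that it equals a convergent sum of positive terms, one for each gauge boson that becomes massless along the geodesic tangent to the motion. Its contribution to the vacuum energy is therefore never negative, although the truncation at one open-string loop can be. Away from the static case, it vanishes only when eight branes rest on each orientifold. The same method proves that the one-loop heterotic $F^4$ coupling is a non-negative quartic form throughout the Narain moduli space in five to nine dimensions. The six-dimensional case is an inequality previously found numerically in the conformal bootstrap for K3.

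\section{Introduction and Summary}

In~\cite{west}, Ellis, Mavromatos and Westmuckett proposed a description of space-time foam within Type IA (Type I$'$) string theory. Sixteen D8-branes lie on an interval of length $R$ bounded by two orientifold planes, and D0-particles populate the bulk. The ground state has eight branes at rest on each orientifold.

In~\cite{emw}, the same authors allowed one or two branes to move with a small velocity $v$. Their basic ingredient was the annulus potential~\cite{bachas,douglas} between two D8-branes of volume $V_8$ at distance $r$,
\be\label{pair}
\mathcal V=V_8\,K\,r\,v^4,\qquad K\equiv\frac{1}{2^{13}\pi^9\alpha'^{\,5}} .
\ee
Adding the contributions of the stacks and the orientifolds, they found $V_8K(R-2r)v^4$ for one brane displaced by $r$, and $V_8K(30R-64r)v^4$ for a symmetric pair. These expressions were interpreted as a vacuum energy, positive for $r<R/2$ and $r<15R/32$ respectively. They have since been used in the phenomenology of the model~\cite{later}.

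The sign of this energy is essential for the cosmological interpretation, but a one-loop calculation cannot settle it. D8-branes source a dilaton gradient, so the true expansion parameter is
\be\label{eps}
\epsilon=\frac{g_sR}{\pi\ell_s},\qquad \ell_s=\sqrt{\alpha'},
\ee
which need not be small even when the string coupling $g_s$ is.

Much is known about the T-dual $F^4$ coupling. Bachas and Kiritsis~\cite{bk} computed it at one loop in Type I theory. For vanishing Wilson lines, they also extracted the higher orders from a one-loop heterotic integral, which is expected to be exact~\cite{bfkov}. The $SO(16)^2$ vacuum was studied in~\cite{gutperle}, and a prepotential for the eight-dimensional couplings was found in~\cite{ls}. For general moduli, the differential equations obeyed by the heterotic integral were derived in~\cite{lswy,bcp}, and~\cite{bcp} also gives large-radius expansions and a Poincar\'e series.

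Less is known about its sign. In six dimensions the coupling is an integrated four-point function of the K3 $\sigma$ model. There the numerical bootstrap indicates that it is non-negative, and the authors of~\cite{k3} noted that this is what the causality argument of~\cite{adams} suggests. Such arguments do not give strict bounds in the presence of gravity~\cite{alberte}, and we are not aware of an earlier analytic proof.

In this article we determine the sign and the zeros of the coupling, and evaluate it for the foam model. We write $\Lf=-\mathcal V/V_8$ for the term in the Lagrangian density that is quartic in the velocities, as defined in Section~2.2. Each massive gauge boson has a charge vector $Q$ and a mass $r_Q/2\pi\alpha'$. For a stretched string, $r_Q$ is its length and $v_Q=\dot r_Q$ is the relative velocity of its ends. The remaining gauge bosons carry D0-particle charge. Our main result is
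\be\label{main}
\boxed{\;\Lf=\frac{K}{5\omega}\sum_{Q>0}\big(|v_Q|-\omega r_Q\big)_+^5
=\frac{K}{5\omega}\Big[P(\omega X+\dot X)+P(\omega X-\dot X)\Big].\;}
\ee
Here $x_+=\max(x,0)$, the vector $X$ specifies the configuration, $\omega$ is its speed in moduli space, and $P$ is the explicit quintic polynomial~(\ref{P}).

The first form shows that $\Lf\ge0$ for all positions and velocities, so that the associated energy density $3\Lf$ is never negative. It also shows that the only non-static zeros have the brane arrangement of~\cite{west}. The second form shows that the expansion in $\epsilon$ has exactly four terms, and gives all of them for an arbitrary arrangement of the branes. The first form extends to toroidal compactifications, where it proves the inequality observed in~\cite{k3}.

Our physical inputs are heterotic/Type-I duality~\cite{pw} and the non-renormalization of the heterotic $F^4$ coupling beyond one loop~\cite{bfkov}. The statements about the heterotic integral itself depend on neither. Several of the mathematical ideas have precedents. Borcherds~\cite{borcherds} showed that integrals of this type for Lorentzian lattices are piecewise polynomial; see also~\cite{bs}. Relations between theta lifts and hyperbolic Green functions are familiar in number theory, a recent example being~\cite{afhi}. The equality of the two forms in~(\ref{main}) is an analogue of Zagier's identities for sums of positive parts of quadratic polynomials~\cite{zagier}.

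We first describe the configuration space and the coupling, and then derive the two forms of~(\ref{main}) in turn. Afterwards we apply them to the scenarios of~\cite{emw}. The convergence estimates are collected in the Appendix.

\section{D8-Brane Potentials and the Heterotic Dual}

\subsection{The Configuration Space}

D8-branes at positions $0\le z_1\le\dots\le z_{16}\le R$ produce the background~\cite{pw}
\be\label{bg}
ds^2=h^{-1/2}dx^\mu dx_\mu+h^{1/2}dz^2,\qquad e^{\phi}=g_s\,h^{-5/4},\qquad h=\frac{g_sH}{2\pi\ell_s},
\ee
where $H(z)=H_0+8z-\sum_i(z-z_i)_+$. We set $H_R=H(R)$ and $A=\int_0^RH\,dz$. By rescaling the coordinates, we arrange that $h$ has mean value one at the instant of interest. This defines $g_s$ and $R$, and gives $\epsilon=2R^2/A$.

It is convenient to trade $R$ and $H_0$ for variables $\ell$ and $k$, with
\be
\ell=2R,\qquad H_0=2(k+\ell)-\sum_iz_i,\qquad H_R=2(k-\ell).
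\ee
We regard $X=(z_1,\dots,z_{16};\ell,k)$ as a vector in $\mathbb R^{17,1}$. Integrating $H$, one finds that its norm is
\be
X^2\equiv\sum_iz_i^2-2k\ell=-2A .
\ee
This is the duality map of~\cite{pw,cv} in linear coordinates. The heterotic Wilson lines are $y_i=z_i/\ell$, the heterotic radius obeys $R_h^2/\alpha'_h=A/\ell^2$, and $u=X/\sqrt{2A}$ is the point in the Narain moduli space.

The charges $Q$ form the even self-dual lattice of signature $(17,1)$. Massive gauge bosons correspond to the roots, $Q^2=2$, and have masses $|Q\cdot X|/2\pi\alpha'$. The reflections in the roots are dualities. By Vinberg's result~\cite{vinberg}, reviewed in~\cite{cv}, the group they generate has a fundamental chamber $\mathcal C$ of finite hyperbolic volume. It is defined by $Q\cdot X\ge0$ for nineteen simple roots, for which $Q\cdot X$ equals
\be\label{simple}
z_{i+1}-z_i\ \ (1\le i\le15),\qquad z_1+z_2,\qquad \ell-z_{15}-z_{16},\qquad \tfrac12H_0,\qquad \tfrac12H_R .
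\ee
The first seventeen describe open strings, and the last two describe D0-particles stuck on the orientifolds. The closed chamber meets the forward light cone along just two rays, its cusps. They are generated by
\be\label{cusps}
e_1=(0^{16};0,1),\qquad e_2=(0^8,1^8;2,2),
\ee
and correspond to the two ten-dimensional heterotic strings.

We take $X\in\mathcal C$ throughout. This includes regions with $z_1<0$ or $z_{16}>R$, parts of which have no perturbative Type IA description~\cite{cv}. We write $Q>0$ for the roots with $Q\cdot X>0$ in the interior of $\mathcal C$, and set $r_Q=Q\cdot X$ and $v_Q=Q\cdot\dot X$.

We consider motions with $A$ and the constant $g_s$ fixed, that is, with fixed nine-dimensional Planck mass and dilaton. Then $X\cdot\dot X=0$, and we define the speed $\omega$ and the unit tangent vector $\xi$ by
\be\label{omega}
\omega^2=\frac{\dot X^2}{2A},\qquad \dot u=\omega\,\xi .
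\ee
The kinetic term is $\mathcal L_2=T_8\dot X^2/2g_s$, with $T_8=(2\pi)^{-8}\ell_s^{-9}$.

\subsection{The Quartic Coupling}

With Section~5 in mind, we consider the heterotic string on a $d$-torus, the foam model being the case $d=1$. The charge lattice $\Lambda$ is even and self-dual, of signature $(16+d,d)$. A vacuum is specified by vectors $u_1,\dots,u_d$ with $u_i\cdot u_j=-\delta_{ij}$. A vector multiplet is specified by a unit vector $\xi$ orthogonal to them. For $Q\in\Lambda$ we write
\be
a=Q\cdot\xi,\qquad m_j=Q\cdot u_j,\qquad m=\Big(\sum_jm_j^2\Big)^{1/2} .
\ee
For $d\ge2$ we assume that no root has $m=0$, since the coupling is singular at such points.

Let $\He_n(\zeta)=(\zeta-\partial_\zeta)^n\cdot1$ be the Hermite polynomials, and let $\tau=\tau_1+it$. We define
\be
\phi_n(Q,t)=\frac{t^{d/2}}{(4\pi t)^{n/2}}\,\He_n\big(\sqrt{4\pi t}\,a\big)\,e^{-2\pi tm^2},\qquad
\Theta_n=\sum_{Q\in\Lambda}\phi_n(Q,t)\,e^{i\pi\tau Q^2}.
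\ee
By Theorem~4.1 of~\cite{borcherds}, $\Theta_n$ transforms under $SL(2,\mathbb Z)$ with weight $8+n$. The one-loop $F^4$ coupling, given in Eqs.~(2.24)--(2.26) of~\cite{bcp}, is a symmetric tensor of rank four. Contracted with four copies of $\xi$, it reads
\be\label{F}
F=\lim_{T\to\infty}F_T,\qquad F_T=\int_{\mathcal F_T}\frac{d\tau_1dt}{t^2}\,\frac{\Theta_4}{\eta^{24}},
\ee
where $\mathcal F_T$ is the part of the standard fundamental domain with $t\le T$.

For $d=1$ the velocities are components of the ten-dimensional field strength, and the one-loop Lagrangian is a numerical multiple of $\alpha_h'^{-5/2}\omega^4F$. The BPS masses show that $\alpha_h'^{-1/2}\propto\sqrt{2A}/\alpha'$. Hence
\be\label{LF}
\Lf=\frac{K}{4\sqrt2\,\pi}\,(2A)^{5/2}\,\omega^4\,F(u,\xi).
\ee
We have chosen the one overall number so as to reproduce the Born--Infeld action, as we verify in Section~3.4.

Two remarks complete the definition of $\Lf$. First, its coefficient is that of an on-shell four-point amplitude with the massless exchanges removed, which fixes the ambiguity due to field redefinitions. Secondly, the heterotic sphere contributes a further, known, four-derivative term~\cite{bk}. That term is a multiple of $(\dot X^2)^2$ with a coefficient independent of the brane positions, and is smaller than the Born--Infeld term by a factor of order $(g_s\ell_s/R)^2$. We do not include it in $\Lf$.

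\section{Interactions of Moving D8-Branes}

\subsection{A Sum over Collisions}

The idea is to study $F$ on a small submanifold, on which it obeys a scalar equation with positive sources. The span of $\xi,u_1,\dots,u_d$ has signature $(1,d)$. Its unit vectors in the component of $\xi$ form a $d$-dimensional hyperbolic space $\mathbb H$. Each point of $\mathbb H$ determines a vector multiplet and, through its orthogonal complement in the span, a vacuum. Thus $F_T$ is a function on $\mathbb H$, and we want its value at the original point $p_0$. For $d=1$, $\mathbb H$ is the geodesic in moduli space tangent to the motion.

The Laplacian of $\mathbb H$ acts on functions of $a$ and $m$ as $\nabla^2=\sum_j(a\partial_{m_j}+m_j\partial_a)^2$. Put $\zeta=\sqrt{4\pi t}\,a$ and $\mu=\sqrt{4\pi t}\,m$. Using $\He_6'=6\He_5$ and $\zeta\He_5=\He_6+5\He_4$, we find
\begin{align}
\nabla^2\big[\He_4\,e^{-\mu^2/2}\big]
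&=\big[\mu^2(\zeta-\partial_\zeta)^2\He_4-d\,\zeta(\zeta-\partial_\zeta)\He_4\big]e^{-\mu^2/2}\nonumber\\
&=\big[(\mu^2-d)\He_6-5d\,\He_4\big]e^{-\mu^2/2},\\
t\partial_t\big[t^{d/2-3}\He_6\,e^{-\mu^2/2}\big]
&=-\tfrac12\,t^{d/2-3}\big[(\mu^2-d)\He_6-30\,\He_4\big]e^{-\mu^2/2}.
\end{align}
Comparing the two results gives, for each lattice vector,
\be\label{key}
(\lambda-\nabla^2)\,\phi_4=8\pi t^2\,\partial_t\phi_6,\qquad \lambda=5(6-d).
\ee

The operator $-2i\partial_{\bar\tau}=\partial_t-i\partial_{\tau_1}$ annihilates holomorphic functions. Therefore $(\lambda-\nabla^2)F_T$ is the integral of $-16\pi i\,\partial_{\bar\tau}(\Theta_6/\eta^{24})$ with the measure $d\tau_1dt$. Since $\Theta_6/\eta^{24}$ has weight two, the identified edges of $\mathcal F_T$ cancel in Stokes' theorem, and only the edge $t=T$ remains. Writing $\eta^{-24}=\sum_{n\ge-1}c(n)e^{2\pi in\tau}$, with $c(-1)=1$, we obtain
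\be\label{source}
(\lambda-\nabla^2)F_T=8\pi\sum_{Q^2\le2}c(-Q^2/2)\,\phi_6(Q,T).
\ee

The quantity $\nu=a^2-m^2$ is constant on $\mathbb H$ and is at most $Q^2$. Thus only roots can have $\nu>0$ in~(\ref{source}). Such a root is massless at exactly one point $p_Q\in\mathbb H$. At distance $\sigma$ from that point,
\be\label{am}
|a|=\sqrt\nu\,\cosh\sigma,\qquad m=\sqrt\nu\,\sinh\sigma .
\ee
As $T\to\infty$, its term $\phi_6(Q,T)$ becomes a narrow Gaussian, and tends to $\nu^3(2\nu)^{-d/2}$ times a delta function at $p_Q$. All the other terms are of order $T^{d/2-3}$ and disappear.

For $d\le5$ we have $\lambda>0$. The operator $\lambda-\nabla^2$ then has a strictly positive Green function $G(\sigma)$, which decays as $e^{-5\sigma}$. In the Appendix we show that $F_T$ grows at most as $e^{\sigma}$. We also show that, for $d\le4$, this excludes a homogeneous solution and allows the limit to be taken term by term. The result is the convergent sum
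\be\label{green}
F=\frac{8\pi}{2^{d/2}}\sum_{Q^2=2,\ |a|>m}(a^2-m^2)^{3-d/2}\,G(\sigma_Q),\qquad \tanh\sigma_Q=\frac{m}{|a|},
\ee
in which every term is positive.

For $d=1$ we have $G=e^{-5\sigma}/10$, and~(\ref{am}) gives $\sqrt\nu\,e^{-\sigma_Q}=|a|-m$. Combining $Q$ with $-Q$, we find
\be\label{sum1}
F(u,\xi)=\frac{4\sqrt2\,\pi}{5}\sum_{Q>0}\big(|Q\cdot\xi|-Q\cdot u\big)_+^5 .
\ee
Substitution in~(\ref{LF}) yields the first form of~(\ref{main}).

A root contributes precisely when its mass passes through zero somewhere on the geodesic. For an open string, this is a collision of two branes in the extrapolated past or future. The geodesic is only a device for evaluating a function of the instantaneous positions and velocities: we do not assume that the branes follow it.

\subsection{Closed Form}

For $n$ on the forward light cone, define
\be
S(n)=\sum_{Q>0}(-Q\cdot n)_+^5 .
\ee
Since $Q\cdot u\ge0$, the sum in~(\ref{sum1}) equals $S(u+\xi)+S(u-\xi)$. We now show that $S$ coincides on the light cone with the polynomial
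\be\label{P}
P(z;\ell,k)=10(k+\ell)\sum_iz_i^4-\frac12\sum_{i<j}\big[(z_j-z_i)^5+(z_j+z_i)^5\big]+10k^2\ell^3-5k\ell^4+\ell^5 .
\ee

The reflection $s_Q$ in a simple root reverses $Q$ and permutes the other positive roots. Hence
\be\label{jump}
S(s_Qn)-S(n)=(Q\cdot n)^5 .
\ee
Our first step is to check that $P$ obeys the same nineteen relations.

Let $\beta$ run over the 240 positive roots of $SO(32)$, so that $y_\beta$ runs over $y_j\pm y_i$ with $i<j$. With $|y|^2=\sum_iy_i^2$, the binomial theorem gives
\be\label{traces}
\sum_\beta y_\beta^2=30|y|^2,\qquad \sum_\beta y_\beta^4=24\sum_iy_i^4+6|y|^4,\qquad \sum_\beta y_\beta^6=30|y|^2\sum_iy_i^4 .
\ee
The last identity is the Green--Schwarz factorization. On the light cone with $\ell>0$ we have $k=\ell|y|^2/2$, and~(\ref{traces}) turns~(\ref{P}) into
\be\label{p}
P=\ell^5\,p(y),\qquad p(y)=\frac1{21}+\frac16\sum_\beta B_6(y_\beta).
\ee
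Here $B_6(x)=x^6-3x^5+\frac52x^4-\frac12x^2+\frac1{42}$ is a Bernoulli polynomial. The nineteen relations now follow in three groups.
\begin{itemize}
\item The reflections in $z_{i+1}-z_i$ and $z_1+z_2$ reverse one $y_\beta$ and permute the others. For these, (\ref{jump}) is the identity $B_6(-x)-B_6(x)=6x^5$.
\item The reflection in $\frac12H_R=k-\ell$ exchanges $k$ and $\ell$. It changes~(\ref{P}) by
\[
k^5-5k^4\ell+10k^3\ell^2-10k^2\ell^3+5k\ell^4-\ell^5=(k-\ell)^5 .
\]
\item The reversal of the interval, $y_i\to\frac12-y_{17-i}$ and $H_0\leftrightarrow H_R$, is an isometry. It preserves $p$, because $B_6(1-x)=B_6(x)$, and it maps the two remaining simple roots to ones already treated.
\end{itemize}
Thus $P-S$ is invariant on the light cone under the whole reflection group.

The second step is to show that $P-S$ vanishes. At the cusps~(\ref{cusps}) we have $S=0$, since they lie in $\mathcal C$. We also have $P(e_1)=0$ and $P(e_2)=320-512+192=0$.

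For the other null vectors, fix $u$ in the interior of $\mathcal C$. Every $n$ is of the form $(-u\cdot n)(u+\xi)$. As $F(u,\xi)$ is a quartic polynomial in $\xi$, it is bounded on the unit sphere, and~(\ref{sum1}) implies $S(n)\le C(-u\cdot n)^5$. Hence $(P-S)(n)\to0$ as $n\to0$.

Now take $n=u+\xi$ and the ray $u(\sigma)=u\cosh\sigma+\xi\sinh\sigma$, along which $-u(\sigma)\cdot n=e^{-\sigma}$. In a hyperbolic quotient of finite volume, a geodesic ray either ends at a cusp or returns to a compact set at arbitrarily late times~\cite{ratcliffe}. In the first case $n$ is equivalent to a multiple of $e_1$ or $e_2$, and we are done. In the second case there are $\sigma_j\to\infty$ and group elements $w_j$ such that $w_ju(\sigma_j)$ stays in a compact set. Then $w_jn\to0$, so $(P-S)(n)=(P-S)(w_jn)\to0$.

This proves that $S=P$, and with it the second form of~(\ref{main}).

\subsection{Expansion in the String Coupling}

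Equation~(\ref{main}) allows the length of the interval to vary. To compare with world-sheet calculations, we now set $\dot R=0$ and $v_i=\dot z_i$. Then $\dot X^2=|v|^2$ and $\omega^2\ell^2=\epsilon|v|^2$. By~(\ref{p}),
\be\label{Lp}
\Lf=\frac K5\,\omega^4\ell^5\,\Big[p\Big(y+\frac v{\omega\ell}\Big)+p\Big(y-\frac v{\omega\ell}\Big)\Big].
\ee
We expand this using $B_6(x+w)=\sum_j\binom6jB_{6-j}(x)w^j$ and the last identity in~(\ref{traces}). With $v_\beta=v_j\pm v_i$, the result is
\begin{align}\label{four}
\Lf=2KR\,\bigg\{&\frac2\epsilon\sum_iv_i^4+\sum_\beta B_2(y_\beta)\,v_\beta^4
+\epsilon\,|v|^2\sum_\beta B_4(y_\beta)\,v_\beta^2\nonumber\\
&+\frac{\epsilon^2|v|^4}{15}\Big[\frac27+\sum_\beta B_6(y_\beta)\Big]\bigg\},
\end{align}
where $B_2(x)=x^2-x+\frac16$ and $B_4(x)=x^2(1-x)^2-\frac1{30}$. The four terms are of the orders of the disc and of one, two and three open-string loops. There are no higher terms and no exponentially small ones.

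\subsection{Discussion}

The first term of~(\ref{four}) equals $T_8\sum_iv_i^4/8g_s$. This is the quartic term of the Born--Infeld action, and it fixes the constant in~(\ref{LF}). The following comparisons therefore involve no free parameter.

The part of the second term that is linear in the separations is $-K\sum_\beta r_\beta v_\beta^4$. This is the pair potential~(\ref{pair}), with the correct coefficient. The complete second term includes the strings that wind the compact direction. Since $2\pi^2B_2(y)=\sum_{j\ne0}e^{2\pi ijy}/j^2$ for $0\le y\le1$, it has the same dependence on the positions as the sum of the annulus and M\"obius amplitudes with Wilson lines, Eq.~(12) of~\cite{bk}, once the massless exchange is removed.

When all the branes sit on one orientifold, (\ref{four}) becomes
\be
\Lf=2KR\,\Big\{\Big(\frac2\epsilon+4\Big)\sum_iv_i^4+\Big(1-\epsilon+\frac25\epsilon^2\Big)|v|^4\Big\}.
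\ee
Performing the integrals in Eq.~(23a) of~\cite{bk} gives the same relative coefficients, with $\epsilon=\alpha_h'/2R_h^2$, $\mathrm{tr}F^4\to2\sum_iv_i^4$ and $(\mathrm{tr}F^2)^2\to4|v|^4$.

We stress that the division of~(\ref{four}) into loop orders is a convention. The dilaton varies by a relative amount of order $\epsilon$ across the interval, so a different definition of $g_s$ moves part of the disc term into the one-loop term. Only the sign of the total has an invariant meaning.

\section{Space-Time Foam Configurations}

\subsection{Vacuum Configurations}

We first find all the zeros of $\Lf$ with $\dot X\ne0$. By its definition, $S(n)$ vanishes if and only if $n\in\mathcal C$, that is, if and only if $n$ is proportional to $e_1$ or $e_2$. The null vectors $\omega X\pm\dot X$ are linearly independent. Hence $\Lf=0$ exactly when $X$ and $\dot X$ both lie in the plane spanned by $e_1$ and $e_2$. This plane is
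\be\label{plane}
z_1=\dots=z_8=0,\qquad z_9=\dots=z_{16}=R .
\ee
We conclude that {\it $\Lf$ is strictly positive for every non-static configuration, unless eight branes sit on each orientifold and are at rest relative to it}. In that case only the bulk modulus $k/\ell$ is changing. Supersymmetry assigns zero energy to every static arrangement of the branes, but the quartic interaction singles out the one chosen as the ground state in~\cite{west}.

Suppose next that the branes are just leaving this arrangement. Put $U_0=\sum_{i\le8}v_i^2$ and $U_R=\sum_{i>8}v_i^2$. The last two terms of~(\ref{four}) vanish on the plane~(\ref{plane}), and $B_2(0)=B_2(1)=\frac16$, $B_2(\frac12)=-\frac1{12}$ give
\be
\Lf=2KR\,\Big\{\frac2\epsilon\sum_iv_i^4+U_0^2+U_R^2-U_0U_R\Big\}.
\ee
The coupling between the two stacks is negative. In a theory without gravity this would be forbidden by the forward-scattering bound of~\cite{adams}. That bound therefore does not hold here, and could not have been used to infer $\Lf\ge0$.

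\subsection{One or Two Moving D8-Branes}

We now treat the two scenarios of~\cite{emw}, with $M=1$ or $M=2$ moving branes. For $M=1$, we start from~(\ref{plane}) and displace one brane to $z_8=r$, with velocity $v$. For $M=2$, we also displace a second brane to $z_9=R-r$, with velocity $-v$. With $y=r/2R$, the terms of $6p$ that depend on $y$ are
\begin{align}
M=1:&\qquad 14B_6(y)+16B_6(\tfrac12+y),\nonumber\\
M=2:&\qquad 28B_6(y)+28B_6(\tfrac12+y)+B_6(\tfrac12+2y).
\end{align}
Here $B_6(\frac12+y)=y^6-\frac54y^4+\frac7{16}y^2+\text{const}$. Moreover $p$ vanishes at $y=0$, because $P(e_2)=0$. Both cases reduce to
\be\label{pM}
p=5M^2y^6-7My^5+\frac52y^4=\frac{y^4}{20}\big[(10My-7)^2+1\big].
\ee

This provides a check of the identity $S=P$ that involves the D0-particles. For $M=1$ and $y=\frac12$, (\ref{pM}) gives $p=1/64$. The corresponding null vector with $\ell=1$ has $\frac12H_0=-\frac18$. The root $\frac12H_0$ extends the $SO(14)$ of the first stack to $E_8$, which has 64 roots of D0-particle charge one and 14 of charge two, in the minimal unit. These roots contribute $(64+14\cdot2^5)/8^5=1/64$ to $S$, and so account for the whole of $p$.

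We now insert~(\ref{pM}) in~(\ref{Lp}), writing $x=Mr/R\in[0,1]$ and $\gamma^2=\epsilon/M$. The result is manifestly positive:
\be\label{scen}
\Lf=\frac{KRv^4}{50}\sum_\pm\Big(1\pm\frac{\gamma x}2\Big)^4\Big[\Big(5x-7\pm\frac{10}\gamma\Big)^2+1\Big].
\ee
It holds throughout the physical range $H_0\ge0$, which is $\gamma^2x(2-x)\le4$. Order by order, it reads
\begin{align}\label{scenexp}
\frac{\Lf}{KRv^4}={}&\frac4{\gamma^2}+\big(2-14x+15x^2\big)
+\gamma^2\Big(3x^2-7x^3+\frac{15}4x^4\Big)\nonumber\\
&+\gamma^4\Big(\frac{x^4}8-\frac{7x^5}{40}+\frac{x^6}{16}\Big).
\end{align}

The one-loop potential is thus $\mathcal V=-V_8KRv^4(2-14x+15x^2)$, which differs from the linear expressions of~\cite{emw}. Those expressions omit the winding strings. They also assign a non-zero potential to the string that joins a brane to its own image. In~\cite{bk}, as here, the annulus and M\"obius contributions of that string cancel at order $v^4$, because $2z_i$ is not a root.

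The one-loop term changes sign twice, at $x=(7\pm\sqrt{19})/15$, and it can outweigh the disc. For example, at $x=\frac12$ and the largest allowed coupling, $\gamma^2=\frac{16}3$, the four terms of~(\ref{scenexp}) are
\be
\frac34-\frac54+\frac7{12}+\frac{17}{180}=\frac8{45}.
\ee
The sum of the first two is negative, and the higher loops restore the sign.

\section{Physical Applications: Vacuum Energy and Compactified Branes}

A velocity-dependent potential obtained from a world-sheet amplitude is minus a term in the Lagrangian, and is not itself an energy. Since $\Lf$ is quartic in the velocities, the energy density that follows from $\mathcal L_2+\Lf$ is
\be\label{rho}
\rho=\mathcal L_2+3\Lf=\frac{T_8\dot X^2}{2g_s}+\frac{3K}{5\omega}\sum_{Q>0}\big(|v_Q|-\omega r_Q\big)_+^5 .
\ee
Thus the complete potential $\mathcal V$ is never positive, and its contribution $-3\mathcal V$ to the energy is never negative. The positivity required in the cosmological scenario of~\cite{emw} holds for the D8-brane sector, with no restriction on the positions of the branes or on how many of them move.

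The brane world must also be compactified. Wrapping the D8-branes on a torus of dimension $d-1$ leads to the coupling~(\ref{F}) in $10-d$ dimensions. By~(\ref{green}), and by the last part of the Appendix for $d=5$,
\be\label{pos}
F\ge0\qquad\text{for every non-singular vacuum, every }\xi\text{ and }1\le d\le5 .
\ee
For $d\le4$, equality holds if and only if no root satisfies $|Q\cdot\xi|>m$. Equivalently, the coupling of a vector multiplet vanishes exactly when no gauge boson passes through zero mass as the scalars of that multiplet are varied over $\mathbb H$.

For $d=4$, $F$ is a positive multiple of the integrated four-point function $A_{1111}$ of the K3 $\sigma$ model, according to the identification in~\cite{lswy,k3}. Equation~(\ref{pos}) then proves the bound $A_{1111}\ge0$ that was found numerically in Section~7.3 of~\cite{k3}, and~(\ref{green}) determines when it is saturated. For an untwisted operator of the free orbifold $T^4/\mathbb Z_2$, the space $\mathbb H$ consists of free orbifolds, none of which is singular. The sum is empty, which explains the saturation noted in~\cite{k3}.

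Before closing, we state the limits of these results. They concern fourth order in the velocities, which is a good approximation only when $r_Q^2\gg\alpha'|v_Q|$~\cite{douglas}. They therefore do not describe a collision itself. Virtual D0-particles are included, but a real gas of them, also considered in~\cite{emw}, is not. Finally, in four dimensions ($d=6$) the eigenvalue $\lambda$ vanishes and the coupling runs logarithmically, so our argument does not apply there.

\section{Appendix - Estimates for the Theta Series}

Here we justify the passage from~(\ref{source}) to~(\ref{green}). We denote by $\sigma$ the distance from $p_0$, and by $C$ various constants.

\subsection*{Growth on $\mathbb H$}

At each point $p\in\mathbb H$ the lattice has the positive norm
\be
\|Q\|_p^2=Q^2+2m^2=Q_\perp^2+a^2+m^2,
\ee
where $Q_\perp$ is the component orthogonal to $\xi$ and the $u_j$. For $b>0$ let $\vartheta_b(p)=\sum_Qe^{-b\|Q\|_p^2}$.

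Moving a distance $\sigma$, say in the direction of $u_1$, multiplies $a\pm m_1$ by $e^{\pm\sigma}$ and leaves the other orthogonal coordinates unchanged. Only one coordinate is contracted, and each unit cube at $p_0$ contains a bounded number of lattice points. Summing over the cubes gives $\vartheta_b\le Ce^{\sigma}$, uniformly in the direction. The volume element grows as $e^{(d-1)\sigma}$ and $G$ decays as $e^{-5\sigma}$. Hence, for $d\le4$,
\be\label{int}
\int_{\mathbb H}G\,\vartheta_b<\infty\qquad\text{for all }b>0 .
\ee
The next two steps use only~(\ref{int}) and $d\le5$.

\subsection*{Absence of a Homogeneous Solution}

Each term of $\Theta_4$, and each of its derivatives on $\mathbb H$, is bounded by a polynomial in $\|Q\|$ times $e^{-\pi t\|Q\|^2}$. Since $\mathcal F_T$ is compact, $F_T$ and its first two derivatives are bounded at fixed $T$ by $C\vartheta_1$.

We apply the identity $f(p_0)=\int G\,(\lambda-\nabla^2)f$ to $f=\chi F_T$. Here $\chi$ is a compactly supported cut-off, equal to one on a large ball, with uniformly bounded first and second derivatives. By~(\ref{int}), the terms containing derivatives of $\chi$ vanish as the ball grows. Therefore
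\be\label{conv}
F_T(p_0)=8\pi\int_{\mathbb H}G\sum_{Q^2\le2}c(-Q^2/2)\,\phi_6(Q,T).
\ee

\subsection*{The Limit $T\to\infty$}

The vectors in~(\ref{conv}) satisfy $\nu\le2$, $a^2\le\nu_++m^2$, $-Q^2\le m^2$ and $\|Q\|^2\le2+2m^2$. For $T\ge1$ it follows that
\be
|\phi_6|\le C\,T^{d/2}\big(\nu_+^3+m^6+T^{-3}\big)\,e^{-\pi Tm^2}\,e^{-\pi m^2}.
\ee
We now use $m^6e^{-\pi Tm^2}\le CT^{-3}$ and the standard bound $c(n)\le Ce^{4\pi\sqrt{|n|}}$. These give, with $C$ independent of $T$, $Q$ and $p$,
\be\label{dom}
\big|c(-Q^2/2)\,\phi_6(Q,T)\big|\le C\Big(\nu_+^3\,T^{d/2}e^{-\pi Tm^2}+T^{d/2-3}\Big)e^{-\|Q\|^2}.
\ee
By~(\ref{int}), the second term contributes $O(T^{d/2-3})$ to~(\ref{conv}) in total. This disposes of all vectors with $\nu\le0$.

For a root with $\nu>0$, we use coordinates $\vec s\in\mathbb R^d$ centred at $p_Q$, in which $m=\sqrt\nu\,|\vec s\,|$ and the volume element is $d^ds/\sqrt{1+s^2}$. Rescaling $\vec s$ by $\sqrt T$ shows that $\phi_6(Q,T)$ tends weakly to $\nu^3(2\nu)^{-d/2}\delta_{p_Q}$. The same coordinates give
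\be\label{mass}
\int_{\mathbb H}\nu^3\,T^{d/2}e^{-\pi Tm^2}\le\nu^{3-d/2}\le8 .
\ee

It remains to exchange the limit with the sum. For $d\ge2$, $G$ has an integrable singularity at $p_0$. Only finitely many roots have $m\le1$ near $p_0$, and none is massless at $p_0$. Hence $m$ has a positive lower bound, over all roots, in a small neighbourhood of $p_0$. There the sum of~(\ref{dom}) over $Q$ tends to zero uniformly. For $d=1$, $G$ is continuous and no neighbourhood need be removed.

We cover the rest of $\mathbb H$ by unit balls with bounded overlap. Outside the neighbourhood just removed, $G$ and $\|Q\|$ vary by bounded factors on each ball. By~(\ref{dom}) and~(\ref{mass}), the contribution of $Q$ from the ball centred at $p$ is at most $C\,G(p)\,e^{-b\|Q\|_p^2}$, with $b>0$ and $C$ independent of $T$. By~(\ref{int}), this is summable over $Q$ and over the balls. Dominated convergence now gives~(\ref{green}), including the convergence of the sum.

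\subsection*{Five Dimensions}

For $d=5$ the pointwise bound on $\vartheta_b$ just fails to imply~(\ref{int}), and we use an average instead. By Weil's criterion~\cite{weil}, a theta series is integrable over $O(\Lambda)\backslash O(\Lambda\otimes\mathbb R)$ if the rank of $\Lambda$ exceeds its Witt index by more than two. Here these numbers are 26 and 5.

Motion along $\mathbb H$ is a right translation on this quotient, which preserves the measure. Also $\int_{\mathbb H}G=1/\lambda$ is finite. By Fubini's theorem, (\ref{int}) therefore holds for almost every choice of $(u_j,\xi)$, and so does~(\ref{green}).

Finally, $F$ is continuous away from the singular vacua. Indeed, after the $\tau_1$ integration, the integrand of~(\ref{F}) is $O(t^{d/2-4})$ at large $t$, locally uniformly in the moduli. Thus $F\ge0$ at every non-singular point, which completes the proof of~(\ref{pos}).

\end{document}
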